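\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\om}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{The Weinstein Conjecture for twisted torus symmetries.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a contact form on a closed manifold, of any dimension, has a closed Reeb orbit if it is invariant under a local action of a two-torus, with arbitrary monodromy. The same holds for a local action of a torus of any rank whose monodromy preserves a rational Lorentzian form. This yields closed characteristics on invariant hypersurfaces of contact type with no uniruledness assumption on the ambient manifold. The general Weinstein Conjecture is not settled here.
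\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the existence of closed Reeb orbits for a contact form which is invariant under a torus $T=\R^r/\Z^r$ acting only locally. This means that $T$ acts on a covering space, and that the deck group $\Gamma$ normalizes the action through a \emph{monodromy} representation
$$\rho:\Gamma\to GL_r(\Z)$$
(see Definition \ref{local}). Symmetries of this kind occur in symplectic fibrations with torus fibers. We are guided by the following principle:
\vspace{0.2cm}
\begin{itemize}
\item[\textbf{(P)}:] \emph{A contact form with a local torus symmetry has a closed Reeb orbit tangent to an orbit of the torus.}
\end{itemize}
\vspace{0.2cm}

When the monodromy is finite, \textbf{(P)} is classical. A finite cover then carries a circle action, and a non-zero extremum of its moment map lies on a closed orbit; see for instance \cite{BR}. When the monodromy is infinite, the components of the moment map live on a non-compact cover and may have no extremum. One can still find tori on which the Reeb flow is linear, but their frequencies need not be rational. Our first result overcomes this in rank two.

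\begin{theorem}\label{ranktwo}
Let $\alpha$ be a smooth contact form on a closed connected manifold $Y$, invariant under a local action of a torus of rank two. Then $\alpha$ has a closed Reeb orbit. If the action is locally free, there are infinitely many.
\end{theorem}

The group $\rho(\Gamma)$ is unrestricted; it may contain non-abelian free groups. No non-degeneracy or fillability is assumed. In higher rank we obtain:

\begin{theorem}\label{lorentz}
Let $\alpha$ be a smooth contact form on a closed connected manifold $Y$, invariant under a local action of a torus of rank $r\geq2$. Suppose that $\rho(\Gamma)$ preserves a quadratic form of signature $(1,r-1)$ with rational coefficients. Then $\alpha$ has a closed Reeb orbit. If the action is locally free, there are infinitely many.
\end{theorem}

Here $\rho(\Gamma)$ may have infinite index in the integral orthogonal group. Both theorems can be applied to subtori, which suggests the following terminology. We call $\rho$ \emph{admissible} if some finite index subgroup of $\Gamma$ preserves a non-zero rational subspace $W\subset\R^r$ such that either $\dim W\leq2$, or the subgroup preserves a rational form of signature $(1,\dim W-1)$ on $W$.

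Let us place these statements in their context. A.~Weinstein conjectured that a closed hypersurface of contact type carries a closed characteristic \cite{Wein}. This was proved in $\R^{2n}$ by C.~Viterbo \cite{V}, and for all closed contact three-manifolds by C.~Taubes \cite{T}. Following H.~Hofer and C.~Viterbo \cite{HV} and G.~Liu and G.~Tian \cite{LiuT}, G.~Lu proved it for separating hypersurfaces in symplectically uniruled manifolds \cite{Lu}. C.~Hyvrier then applied Lu's theorem to Hamiltonian fibrations over uniruled bases \cite{Hy}. The latter results rest on a non-zero Gromov--Witten invariant of the ambient manifold. The next statement replaces that hypothesis by a symmetry of the hypersurface.

\begin{cor}\label{hyper}
Let $(P,\om)$ be a connected symplectic manifold with a local torus action preserving $\om$ and having admissible monodromy. Then every closed invariant hypersurface of contact type in $P$, separating or not, carries a closed characteristic.
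\end{cor}

For example, let $(B,\om_B)$ be a closed symplectic manifold and let $\rho:\pi_1(B)\to GL_r(\Z)$ be admissible. Letting $\pi_1(B)$ act on $T^r\times T^r$ by $\rho\times(\rho^t)^{-1}$ gives a symplectic fibration
$$T^{2r}\hookrightarrow P\to B,$$
on which the first factor $T^r$ acts locally. If $B$ is aspherical then so is $P$, and $P$ is not uniruled. The contact hypothesis in Corollary \ref{hyper} cannot be omitted: Zehnder's hypersurfaces in an irrational four-torus are invariant under a torus action and have no closed characteristic \cite{Z}.

The proofs use no holomorphic curves. If there is no closed orbit, every integral component of the moment map is a trivial fibration over $\R$, so that its superlevel sets are connected. On the other hand, compactness of $Y$ forces the image of the moment map to miss certain subsets which cut half-spaces into pieces. These two facts leave the image only one line along which to go to infinity, and this is incompatible with its invariance under the monodromy. The use of connectedness over half-spaces is in the spirit of the Bieri--Neumann--Strebel invariant \cite{BNS}. Torus invariant contact structures go back to R.~Lutz \cite{Lutz}, and local torus actions are a special case of the $F$-structures of J.~Cheeger and M.~Gromov \cite{CG}.

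We should say plainly that these results fall well short of the Weinstein Conjecture. They concern invariant contact forms, not all forms defining an invariant contact structure. Moreover, we do not prove \textbf{(P)} for arbitrary monodromy in rank $r\geq3$.\\

Section 2 sets up local torus actions and establishes the properties of the moment map that we need. Section 3 contains the proofs.

\section{framework and tools}

\subsection{Local torus actions} Write $V=\R^r$ and $T=V/\Z^r$. We give $V$ and $V^*$ their Euclidean norms.

\begin{defn}\label{local}
A \emph{local action of rank $r$} on a connected manifold $Y$ consists of a connected regular covering $\wt Y\to Y$ with deck group $\Gamma$, a homomorphism $\rho:\Gamma\to GL_r(\Z)$, and a smooth action of $T$ on $\wt Y$ with finite kernel, such that
$$\gamma(t\cdot y)=(\rho(\gamma)t)\cdot\gamma(y)\qquad(\gamma\in\Gamma,\ t\in T,\ y\in\wt Y).$$
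A form or a submanifold of $Y$ is \emph{invariant} if its lift to $\wt Y$ is $T$-invariant. The action is \emph{locally free} if all stabilizers are finite.
\end{defn}

For the rest of this section $Y$ is closed and $\alpha$ is an invariant contact form. We also write $\alpha$ for its lift, and $R$ for the Reeb field. We lift a Riemannian metric from $Y$ to $\wt Y$, where it is complete. Finally, we fix a compact set $D\subset\wt Y$ such that the $\Gamma$-translates of its interior cover $\wt Y$.

\subsection{The moment map} For $v\in V$, let $X_v$ be the corresponding vector field on $\wt Y$. Define $f_v:\wt Y\to\R$ and $\mu:\wt Y\to V^*$ by
$$f_v=\la\mu,v\ra=\alpha(X_v).$$
Let $\Gamma$ act on $V$ by $\rho$ and on $V^*$ by the contragredient representation. Then
\begin{equation}\label{equiv}
f_{\gamma v}(\gamma y)=f_v(y),\qquad \mu(\gamma y)=\gamma\mu(y).
\end{equation}
Invariance of $\alpha$ gives $df_v=-\iota_{X_v}d\alpha$. Since $R$ spans the kernel of $d\alpha$,
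\begin{equation}\label{crit}
df_v(y)=0\iff X_v(y)=f_v(y)R(y).
\end{equation}
In particular $f_v$ vanishes identically only if $X_v$ does, that is, only if $v=0$.

\begin{lem}\label{closed}
Let $v\in\Z^r$, and let $y$ be a critical point of $f_v$ with $f_v(y)\neq0$. Then the Reeb orbit through any point of $T\cdot y$ is closed.
\end{lem}

\begin{proof}
The function $f_v$ and the fields $X_v$ and $R$ are $T$-invariant. Hence the equality $X_v=f_v(y)R$ holds along $T\cdot y$. The flow of $X_v$ preserves $T\cdot y$ and is $1$-periodic.
\end{proof}

\begin{lem}\label{fixed}
Suppose that a finite index subgroup of $\Gamma$ fixes a non-zero vector of $V$. Then for some $v\in\Z^r\setminus\{0\}$ the function $f_v$ has a critical point with non-zero value. This applies in particular when $r=1$.
\end{lem}

\begin{proof}
Call the subgroup $\Gamma'$. Its fixed subspace is defined by rational equations, so it contains some $v\in\Z^r\setminus\{0\}$. The function $f_v$ descends to the closed manifold $\wt Y/\Gamma'$ and is not identically zero. Take a maximum of $|f_v|$.
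\end{proof}

\subsection{Removing the stabilizers} The next lemma reduces our problem to locally free actions.

\begin{lem}\label{reduction}
There exist a subtorus $S\subsetneq T$, a subgroup $\Gamma'\subset\Gamma$ preserving $S$, and a connected submanifold $\wt Z\subset\wt Y$, invariant under $\Gamma'$ and $T$, with the following properties.
\begin{enumerate}
\item $Z=\wt Z/\Gamma'$ is closed, and $\alpha$ induces on it a contact form with Reeb field $R$.
\item $T/S$ acts locally on $Z$, preserving this form. The action is of rank one or is locally free.
\end{enumerate}
\end{lem}

\begin{proof}
Among the identity components of stabilizers of points not fixed by $T$, choose one, $S$, of maximal dimension. Let $\wt Z$ be a component of the fixed set of $S$ containing such a point. At a point of $\wt Z$, the group $S$ fixes $R$ and acts symplectically on $\ker\alpha$. The fixed subspace of a compact symplectic group action is symplectic. Hence $\alpha$ restricts to a contact form on $\wt Z$, with Reeb field $R$.

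By maximality, the stabilizer of a point of $\wt Z$ is either $T$ or has identity component $S$. Points of the second kind are dense, because $T$ acts non-trivially on the connected manifold $\wt Z$.

Suppose $T$ has a fixed point in $\wt Y$. The isotropy representation there is non-trivial, so it contains a plane on which $T$ acts by a non-trivial character. The exponential map then produces points with stabilizer of dimension $r-1$. Thus either $T/S$ has rank one, or $T$ has no fixed point and $T/S$ acts locally freely on $\wt Z$.

Let $\Gamma'$ be the stabilizer of the pair $(S,\wt Z)$. It remains to show that $\wt Z/\Gamma'$ is compact. By the slice theorem, only finitely many stabilizers occur on $D$. The fixed set of each subtorus is a closed submanifold, so only finitely many of its components meet $D$. By the density statement above, there are therefore only finitely many pairs $(\gamma S,\gamma\wt Z)$ such that $\gamma\wt Z$ meets the interior of $D$. Let $\gamma_1,\dots,\gamma_m$ represent them.

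Given $z\in\wt Z$, choose $\gamma$ with $\gamma z$ in the interior of $D$. For some $i$ we have $\gamma_i^{-1}\gamma\in\Gamma'$, and this element moves $z$ into the compact set $\wt Z\cap\gamma_i^{-1}D$.
\end{proof}

\subsection{The image of the moment map} Consider the following hypothesis, which we aim to contradict:
\begin{equation}\tag{$\star$}\label{star}
\begin{array}{l}
\text{the action is locally free, and for every $v\in\Z^r\setminus\{0\}$}\\
\text{the function $f_v$ has no critical point.}
\end{array}
\end{equation}
Put $\Omega=\mu(\wt Y)$. By \eqref{equiv}, this is the $\Gamma$-saturation of the compact set $\mu(D)$.

\begin{lem}\label{connected}
Assume \eqref{star}. For every non-zero rational $v\in V$ and every $c\in\R$, the set
$$\Omega(v,c)=\{p\in\Omega:\la p,v\ra>c\}$$
is non-empty and connected.
\end{lem}

\begin{proof}
After rescaling we may assume $v\in\Z^r$. By \eqref{crit} and local freeness, the linear map $u\mapsto(f_u(x),df_u(x))$ is injective for every $x$. Since $D$ is compact, there is a constant $K$ such that
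\begin{equation}\label{bound}
|u|\leq K\big(|f_u(x)|+|df_u(x)|\big)\qquad(u\in V,\ x\in D).
\end{equation}

We claim that $|df_v|$ has a positive lower bound on $\{|f_v|\leq b\}$ for each $b>0$. Otherwise, take points $y_k$ in this set with $|df_v(y_k)|\to0$. Choose $\gamma_k$ with $x_k=\gamma_ky_k\in D$, and put $v_k=\gamma_kv$. By \eqref{equiv} and \eqref{bound}, the non-zero integral vectors $v_k$ are bounded. Along a subsequence, $v_k$ is a constant $v'$ and $x_k$ converges to a critical point of $f_{v'}$. This contradicts \eqref{star}.

The vector field $\nabla f_v/|\nabla f_v|^2$ is therefore bounded on each set $\{|f_v|\leq b\}$, and it increases $f_v$ at unit speed. Hence it is complete. Its flow identifies $\wt Y$ with $f_v^{-1}(0)\times\R$, and $f_v$ with the second projection. As $\wt Y$ is connected, $\{f_v>c\}$ is non-empty and connected, and so is its image $\Omega(v,c)$.
\end{proof}

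Let $E$ be the set of \emph{asymptotic directions} of $\Omega$, namely the limits of $p_k/|p_k|$ with $p_k\in\Omega$ and $|p_k|\to\infty$. The cone $\R_{>0}E$ is $\Gamma$-invariant. Under \eqref{star}, Lemma \ref{connected} shows that $E$ is non-empty.

\begin{lem}\label{line}
Assume \eqref{star}, and suppose that $r=2$ or that $\Gamma$ preserves a form of signature $(1,r-1)$ on $V^*$. Then $E$ is not contained in a line.
\end{lem}

\begin{proof}
Suppose $E\subset\R e$ with $e\neq0$. The line $\R e$ is then $\Gamma$-invariant. We first choose a $\Gamma$-invariant line $\R u\subset V$ with $\la e,u\ra=0$.

If $r=2$, let $u$ span the annihilator of $e$. Otherwise let $Q$ be the invariant form and $B$ its polarization. The function $Q$ is bounded on $\Omega=\Gamma\mu(D)$, so $Q(e)=0$. Define $u$ by $\la p,u\ra=B(p,e)$.

In both cases $\la\gamma p,u\ra=\kappa(\gamma)\la p,u\ra$ for a character $\kappa:\Gamma\to\R^\times$. If $\kappa$ took only the values $\pm1$, a subgroup of index at most two would fix $u$, and Lemma \ref{fixed} would contradict \eqref{star}. So there is $\gamma$ for which $\kappa=\kappa(\gamma)$ satisfies $|\kappa|>1$.

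The number $\kappa$ is a simple eigenvalue of $\gamma$ on $V^*$, and all the other eigenvalues have modulus at most one. For $r=2$ this follows from $\det\gamma=\pm1$. In the Lorentzian case, $\gamma$ preserves the flag $\R e\subset e^\perp\subset V^*$. It acts on the successive quotients by $\kappa^{-1}$, by an isometry of a definite form, and by $\kappa$. Consequently $\|\gamma^k\|=O(|\kappa|^k)$ as $k\to+\infty$.

Since $f_u\not\equiv0$, there is $p\in\Omega$ with $\la p,u\ra\neq0$. The points $\gamma^kp\in\Omega$ satisfy
$$|\la\gamma^kp,u\ra|=|\kappa|^k|\la p,u\ra|,\qquad|\gamma^kp|=O(|\kappa|^k).$$
They therefore give an asymptotic direction $d$ with $\la d,u\ra\neq0$. This is impossible if $d\in\R e$.
\end{proof}

\section{proofs of the results}

Both theorems come from the following statement.

\begin{prop}\label{main}
Suppose that the action is locally free, and that $r=2$ or $\Gamma$ preserves a form of signature $(1,r-1)$ on $V^*$, with $r\geq2$. Then for some $v\in\Z^r\setminus\{0\}$ the function $f_v$ has a critical point with non-zero value.
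\end{prop}

\begin{proof}
By \eqref{crit} and local freeness, zero is never a critical value of $f_v$ for $v\neq0$. It is thus enough to contradict \eqref{star}. Assuming \eqref{star}, we show in each case that $E$ lies in a line, against Lemma \ref{line}.

\medskip
\noindent\emph{Case $r=2$.} Let $C=1+\max_D|\mu|$. We first observe that
\begin{equation}\label{slit}
sw\notin\Omega\quad\text{for every non-zero integral $w\in V^*$ and every $s>C$.}
\end{equation}
Indeed, if $\mu(y)=sw$ and $\gamma y\in D$, then $s\leq s|\gamma w|=|\mu(\gamma y)|\leq C$, because $\gamma w$ is a non-zero integral covector.

Fix a primitive $v\in\Z^2$. Choose integral coordinates $p=(a,b)$ on $V^*$ with $a=\la p,v\ra$. Let $N\geq1$ be an integer. If a point of $\Omega(v,CN)$ had slope $b/a=j/N$ with $j\in\Z$, it would equal $\frac aN(N,j)$ with $a/N>C$. This is excluded by \eqref{slit}. Since $\Omega(v,CN)$ is connected, the slopes of all its points lie in a single interval of length $1/N$.

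The sets $\Omega(v,CN)$ are non-empty and decrease with $N$. Hence the slope $b/a$ has a finite limit as $a\to+\infty$ in $\Omega$. If $d\in E$ and $\la d,v\ra>0$, then $a\to+\infty$ along any sequence defining $d$, so the slope of $d$ is this limit. Thus $E$ has at most one point in the half-plane $\{\la\cdot,v\ra>0\}$.

Two distinct unit vectors which are not opposite lie in a common open half-plane, and by density we can take it to be defined by a primitive integral vector. It follows that $E$ lies in a line.

\medskip
\noindent\emph{The Lorentzian case.} Let $Q$ be the invariant form on $V^*$ and $B$ its polarization. Call $p$ \emph{timelike} if $Q(p)>0$ and \emph{spacelike} if $Q(p)<0$. The non-zero vectors with $Q\geq0$ form two half-cones, the \emph{future} and the \emph{past}. For $v\in V$, define $v^\sharp\in V^*$ by $B(p,v^\sharp)=\la p,v\ra$. There is a constant $C$ with $|Q|\leq C$ on $\Omega$. In particular $E$ consists of null vectors.

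\emph{Step 1: $E$ meets both half-cones.} Choose a rational $v$ with $v^\sharp$ timelike. By Lemma \ref{connected}, $\la\cdot,v\ra$ is unbounded above and below on $\Omega$. This gives $d,d'\in E$ with $B(d,v^\sharp)\geq0\geq B(d',v^\sharp)$. A non-zero null vector is never orthogonal to a timelike one. So both inequalities are strict, and $d$ and $d'$ lie in different half-cones.

\emph{Step 2: if $v$ is rational and $v^\sharp$ is spacelike, then $E\cap\{\la\cdot,v\ra>0\}$ lies in one half-cone.} Let $\pi$ be the $B$-orthogonal projection onto $(v^\sharp)^\perp$. Then
\begin{equation}\label{proj}
Q(\pi p)=Q(p)+\frac{\la p,v\ra^2}{|Q(v^\sharp)|}.
\end{equation}
For large $c$, the set $\pi\,\Omega(v,c)$ therefore consists of timelike vectors. It is connected by Lemma \ref{connected}, so it lies in one half-cone, say the future.

Let $d\in E$ with $\la d,v\ra>0$. A sequence defining $d$ eventually lies in $\Omega(v,c)$, and $\pi d$ is timelike by \eqref{proj}. Hence $\pi d$ is future pointing. Since $B(d,\pi d)=Q(\pi d)>0$, so is $d$.

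\emph{Step 3.} Let $d\in E$ be future pointing and $d'\in E$ past pointing, and suppose $d'\neq-d$. Then $\beta=-B(d,d')$ is positive, and the vector $q=-(d+d')$ satisfies
$$Q(q)=-2\beta<0,\qquad B(d,q)=B(d',q)=\beta>0.$$
These strict inequalities persist when $q$ is replaced by a nearby $v^\sharp$ with $v$ rational. That contradicts Step 2. Hence every future direction in $E$ is opposite to every past one. By Step 1, $E$ lies in a line.
\end{proof}

Only the stabilizers remain to be dealt with.\\

\noindent\textbf{Proof of Theorem \ref{ranktwo}:} If the action is locally free, Proposition \ref{main} and Lemma \ref{closed} give a two-dimensional $T$-orbit filled by closed Reeb orbits. Its image in $Y$ contains infinitely many of them. Otherwise, in Lemma \ref{reduction} the torus $T/S$ has rank one. Lemmas \ref{fixed} and \ref{closed} then give a closed orbit in $Z$, hence in $Y$.
\qed\\

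\noindent\textbf{Proof of Theorem \ref{lorentz}:} The dual of the given form is an invariant rational form $Q$ of signature $(1,r-1)$ on $V^*$. In the locally free case we conclude as before.

In general, take $S$, $\Gamma'$ and $Z$ from Lemma \ref{reduction}, and let $V'$ be the Lie algebra of $T/S$. It suffices to find a closed orbit in $Z$. If $\dim V'=1$, Lemmas \ref{fixed} and \ref{closed} provide one. So assume that $\dim V'\geq2$, and hence that the action on $Z$ is locally free. The space $V'^*$ is a rational subspace of $V^*$, and the restriction $Q'$ of $Q$ to it is $\Gamma'$-invariant. There are three possibilities.
\begin{itemize}
\item $Q'$ is Lorentzian. Then Proposition \ref{main} applies to $Z$.
\item $Q'$ is negative definite. Then $\Gamma'$ preserves a lattice and a definite form on $V'$, so it acts through a finite group. Lemma \ref{fixed} applies.
\item $Q'$ is negative semi-definite with a one-dimensional kernel $L$. The line $L$ is rational, and its annihilator $W\subset V'$ is a non-zero invariant rational subspace. It is dual to $V'^*/L$, on which $Q'$ is definite. Thus $\Gamma'$ acts on $W$ through a finite group, and Lemma \ref{fixed} applies again.
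\end{itemize}
In each case Lemma \ref{closed} gives a closed orbit.
\qed\\

Finally we turn to hypersurfaces.\\

\noindent\textbf{Proof of Corollary \ref{hyper}:} After passing to a finite cover of $P$ and restricting to the subtorus tangent to $W$, we may assume that the rank is at most two or that the monodromy preserves a rational Lorentzian form.

Let $Y$ be a component of the hypersurface and $\wt Y$ a component of its lift. Then $\wt Y$ is $T$-invariant, and its stabilizer in $\Gamma$ is the deck group of $\wt Y\to Y$. The action on $\wt Y$ has finite kernel. Indeed, a circle fixing $\wt Y$ pointwise also acts trivially on its normal line, and hence acts trivially on the connected cover of $P$.

Let $\alpha_0$ be a contact form on $Y$ with $d\alpha_0=\om|_Y$. On $\wt Y$, put
$$\alpha=\int_Tt^*\alpha_0\,dt.$$
This form is $T$-invariant. It descends to $Y$, because $\rho(\Gamma)$ preserves Haar measure, and it satisfies $d\alpha=\om|_Y$. The connected group $T$ preserves the characteristic line field together with its orientation. Hence $\alpha$, like $\alpha_0$, is positive on that line field.

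Thus $\alpha$ is an invariant contact form whose Reeb orbits are the characteristics of $Y$. One of them is closed: by Lemmas \ref{fixed} and \ref{closed} in rank one, and by Theorem \ref{ranktwo} or Theorem \ref{lorentz} otherwise.
\qed

\end{document}
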